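\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Minimax distribution estimation on unknown manifolds\\ under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how well a distribution carried by an unknown $d$-dimensional submanifold of $\R^D$ can be learned under local differential privacy. For fixed $D$, we obtain the minimax rate for every H\"older adversarial loss, for the Hausdorff loss on the support, and for every number of rounds of interaction. Unlike on a known cube, interaction changes the exponent. For the Wasserstein, rougher H\"older and Hausdorff losses, we also obtain the sharp dependence on $D$ for non-interactive and for sequentially interactive mechanisms. The rates are attained by an adversarial estimator based on one privatized random Fourier feature per individual.
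\end{abstract}

\section{Introduction}

This article asks what local privacy costs in generative modelling when the data lie on an unknown low-dimensional manifold. Three lines of work meet in this question.

\paragraph{Minimax estimation on unknown manifolds.}
Let $X_1,\dots,X_n$ be i.i.d.\ with distribution $P$ on $\R^D$. A common explanation for the success of generative models is that $P$ lives on a submanifold $M$ of dimension $d\ll D$. Suppose that $M$ has regularity $s$ and that $P$ has a density of regularity $\beta$ on it. Without privacy, $M$ can be recovered in Hausdorff distance $\dH$ at the rate $n^{-s/d}$, up to logarithms (Genovese et al., 2012; Aamari and Levrard, 2019). Divol (2022) gives the Wasserstein rates for $P$. These rates do not involve $D$.

\paragraph{Local differential privacy.}
Individual $i$ reveals only a message $Z_i$, drawn from a channel $Q_i(\cdot\,|\,X_i,Z_1,\dots,Z_{i-1})$ with values in a standard Borel space. The mechanism is $\alpha$-locally differentially private ($\alpha$-LDP) if
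\[
Q_i(B\,|\,x,z_1,\dots,z_{i-1})\le e^\alpha\, Q_i(B\,|\,x',z_1,\dots,z_{i-1})
\]
for all $i$, all events $B$, all earlier messages and all $x,x'\in\R^D$. A public random seed is allowed. The mechanism has \emph{$R$ rounds} if the individuals form $R$ consecutive groups and each channel depends only on the messages of earlier groups. Thus $R=1$ means non-interactive. We write $R=\infty$ for unrestricted sequential interaction. Interaction is known to help for some learning tasks (Kasiviswanathan et al., 2011; Joseph et al., 2020) and for quadratic functionals (Butucea et al., 2023). It does not improve the exponents for smooth densities on an interval (Duchi et al., 2018; Butucea et al., 2020).

\paragraph{Adversarial framework.}
Two distributions on different manifolds are typically singular, so they are compared through a class of discriminators:
\[
d_\delta(P,P')=\sup\Big\{\int g\,d(P-P')\ ;\ \|g\|_{C^\delta}\le1\Big\},\qquad \delta>0 .
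\]
On the unit ball, $d_1$ is the Wasserstein distance. Without privacy, Tang and Yang (2023) find the rate $n^{-1/2}+n^{-\frac{\beta+\delta}{2\beta+d}}+n^{-\frac{\delta s}{d}}$, up to logarithms, and St\'ephanovitch et al.\ (2024) prove that a generative adversarial network (GAN) can be minimax optimal. With private GANs in view, Albert et al.\ (2024) study Sobolev densities and discriminators on the \emph{known} cube $[0,1]^d$. Writing $N=n\alpha^2$, they obtain the rate $N^{-1/2}+N^{-\frac{\beta+\delta}{2\beta+2d}}$ for $\delta\ne d$, and show that interaction is useless. Liu et al.\ (2026) settle the case $\delta=d$.

\paragraph{Minimax rate on unknown manifolds under privacy constraints.}
For the model $\cP$ of Section \ref{s:model}, let
\[
\rho_n(\delta,R)=\inf_{Q,\hat P}\sup_{P\in\cP}\E\, d_\delta(\hat P,P),\qquad
\rho_n(\mathrm H,R)=\inf_{Q,\hat M}\sup_{P\in\cP}\E\,\dH(\hat M,M_P),
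\]
where $M_P$ is the support of $P$ and $Q$ ranges over $\alpha$-LDP mechanisms with $R$ rounds.

The closest result we know of is due to Aamari and Knop (2020). By simulating adaptive statistical queries, they recover a $C^2$ manifold to accuracy $\eps$ with $N$ of order $D\eps^{-(3d+2)/2}$, up to logarithms. Their lower bounds concern statistical queries, not the private sample size. He (2026) gives intrinsic-dimensional Wasserstein guarantees with a trusted curator. Gao et al.\ (2026) raise the private cost of an unknown manifold as an open question for score estimation.

We show that the answer is
\begin{equation}\label{e:rate}
N^{-1/2}+N^{-\frac{\beta+\delta}{2\beta+2d}}+\Big(\frac DN\Big)^{\frac{\delta s}{2d}(1-\theta^R)},
\qquad\text{where}\quad \theta=\frac{s-1}{s-1+\max(d,2)} .
\end{equation}
More precisely, $\rho_n(\delta,R)$ has this order, up to logarithms, in two settings:
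\begin{itemize}
\item for fixed $D$, all $\delta>0$ and all $R$;
\item uniformly in $D\le N$, for $\delta\le1$ and $R\in\{1,\infty\}$.
\end{itemize}
In the same settings, $\rho_n(\mathrm H,R)$ has the order of the last term with $\delta=1$. For $C^2$ manifolds, the optimal value of $N$ is therefore $D\eps^{-d}$. Each additional round improves the Hausdorff exponent, and an order of $\log\log N$ rounds is necessary and sufficient to reach the sequential rate.

Our mechanism applies randomized response to the random Fourier features of Rahimi and Recht (2007). Such features have been privatized by a trusted curator in Balog et al.\ (2018), Harder et al.\ (2021) and Wagner et al.\ (2023). Fitting a generator to kernel means goes back at least to Dziugaite et al.\ (2015). We borrow the use of interpolation between adversarial losses from St\'ephanovitch et al.\ (2024). Exponents that converge geometrically in the number of rounds also occur for batched bandits (Perchet et al., 2016).

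\paragraph{}
Section \ref{s:results} treats $\delta\le1$ in arbitrary ambient dimension: the model comes first, then the lower bound, then the mechanism and the estimator. Section \ref{s:fixed} covers all $\delta$ in fixed dimension. The main proofs form Section \ref{s:proofs}, and two auxiliary lemmas are proved in Appendix \ref{s:app}.

Throughout, $0<\alpha\le1$ and $d<D\le N$. Constants $c,C,C_0,\dots$ are positive and depend only on $d,s,\beta,\delta$ and the model constant $L$. They do not depend on $n$, $\alpha$ or $R$, nor on $D$ unless we say so. We write $u\lesssim v$ for $u\le C(\log N)^Cv$, and $u\approx v$ when $u\lesssim v\lesssim u$.

\section{Results in arbitrary ambient dimension}\label{s:results}

\subsection{H\"older balls and manifold model}\label{s:model}

All vector norms are Euclidean. For $s>0$, $\|G\|_{C^s}$ is the maximum of the sup norms of the partial derivatives of $G$ of order less than $s$, and of the $(s+1-\lceil s\rceil)$-H\"older seminorms of those of order $\lceil s\rceil-1$. The $C^0$ norm is the sup norm. For $\delta\le1$, $[g]_\delta$ is the $\delta$-H\"older seminorm. Let $B_a$ be the open ball of radius $a$ around $0$ in $\R^d$.

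We say that a measure $\mu$ \emph{has the chart $(U,G,f)$ on the open ball $B(x,a)\subset\R^D$} if it agrees on this ball with the image of $f(t)\,dt$ under
\[
\gamma(t)=x+Ut+G(t),\qquad t\in B_a,
\]
where $U:\R^d\to\R^D$ is a linear isometry and $G$ takes values in $(\operatorname{Im}U)^\perp$.

Fix $d\ge1$, $s\ge2$, $0\le\beta\le s-1$ and $L\ge L_0(d,s,\beta)$, with $L_0$ large enough. The model $\cP$ consists of the probability measures $P$ with $M_P\subset B(0,1)$ that have, for each $x\in M_P$, a chart on $B(x,1/L)$ with
\[
G(0)=0,\qquad \nabla G(0)=0,\qquad \max\big(\|G\|_{C^s},\|f\|_{C^\beta},\|1/f\|_\infty\big)\le L .
\]
For instance, a bi-Lipschitz $C^s$ generator maps the uniform law on the torus to such a measure, with $\beta=s-1$.

Let $\vol$ be the $d$-dimensional Hausdorff measure. For $h\le1/L$ we have $\gamma(B_{ch})\subset M_P\cap B(x,h)\subset\gamma(B_h)$. Packing and covering then give
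\begin{equation}\label{e:vol}
P(B(x,h))\ge ch^d\quad(x\in M_P,\ h\le1),\qquad
P(B(y,h))+\vol(M_P\cap B(y,h))\le Ch^d
\end{equation}
for all $y\in\R^D$ and $h>0$. Hence, for $h\le \min(1,h')$, an $h$-separated subset of $M_P$ has at most $C(h'/h)^d$ points in a ball of radius $h'$. We also use the following standard fact, proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:chart}
There are constants $a_1$ and $\Delta_1\le a_1/8$ with the following property. Let $P,P'\in\cP$ satisfy $\dH(M_P,M_{P'})\le\Delta\le\Delta_1$, and let $(U,G,f)$ be the chart of $P$ at $x\in M_P$. Then $P'$ has a chart $(U,G',f')$ on $B(x,a_1)$ such that
\[
\|G'\|_{C^s}+\|f'\|_{C^\beta}+\|1/f'\|_\infty\le C,\qquad \sup_{B_{a_1}}|G'-G|\le C\Delta .
\]
\end{lemma}

\subsection{Lower bound over the manifold model}

With $\theta$ as in \eqref{e:rate} and $\theta^\infty=0$, set
\[
\eps_R=\Big(\frac DN\Big)^{\frac s{2d}(1-\theta^R)},\qquad
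\underline\eps_R=\max\Big\{\frac{D^{1-\theta}}{N^{1-\theta^R}},\ \frac DN\Big\}^{\frac s{2d}} .
\]
These two quantities are equal for $R=1$ and $R=\infty$. For other $R$, their ratio lies between $1$ and $D^{s/(2d)}$.

\begin{theorem}\label{t:lower}
Let $R\in\{1,2,\dots,\infty\}$. For every $\delta>0$,
\[
\rho_n(\delta,R)\ge c\Big(N^{-1/2}+N^{-\frac{\beta+\delta}{2\beta+2d}}\Big).
\]
Moreover, $\rho_n(\mathrm H,R)\gtrsim\underline\eps_R$, and $\rho_n(\delta,R)\gtrsim\underline\eps_R^{\,\delta}$ for $\delta\le1$.
\end{theorem}

The first inequality follows the argument of Albert et al.\ (2024). The other two rest on a different phenomenon. To amplify a small normal displacement of the manifold, a channel must oscillate quickly in the normal direction. If the slope of the manifold is unknown, these oscillations cancel along it. In Section \ref{p:lower} we hide one random slope per round, at nested scales, and quantify the cancellation by Mehler's formula.

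\subsection{Optimal locally private adversarial estimator}

\subsubsection{Fourier bit privacy mechanism}

Let $\cS=\{2^{-j}\,;\,0\le j\le\log_2N\}$ and $k_\sigma(z,y)=\exp(-|y-z|^2/2\sigma^2)$. Let $\mathcal H_\sigma$ be the reproducing kernel Hilbert space of $k_\sigma$ on $\R^D$, and let $\mathcal B$ be the union of the unit balls of the $\mathcal H_\sigma$, $\sigma\in\cS$.

A \emph{frame} is a finite family $(\chi_i,F_i)_{i\in\mathcal I}$ of continuous functions $\chi_i:\R^D\to[0,1]$ with $\sum_i\chi_i\le C_0$, and continuous maps $F_i:\operatorname{supp}\chi_i\to\R^D$. The \emph{trivial frame} is the single pair $(1,\mathrm{id})$. Given a frame, an individual holding $X$ acts as follows.
\begin{enumerate}
\item Independently of $X$ and of each other, draw $\sigma$ uniform on $\cS$, $\omega\sim\mathcal N(0,I_D)$, and phases $(\vartheta_i)_{i\in\mathcal I}$ uniform on $[0,2\pi]$.
\item Compute $\Psi=C_0^{-1}\sum_i\chi_i(X)\cos\big(\langle\omega,F_i(X)\rangle/\sigma+\vartheta_i\big)\in[-1,1]$.
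\item Draw $Y\in\{-1,1\}$ with conditional mean $\tanh(\alpha/2)\Psi$, and release $Z=(\sigma,\omega,\vartheta,Y)$.
\end{enumerate}
Only the bit $Y$ depends on $X$. With the trivial frame, the mechanism uses none of $d,s,\beta,\delta,L$.

\begin{proposition}\label{p:mech}
This mechanism is $\alpha$-LDP. Let $\cF\subset\mathcal B$ be finite. From the messages of $n'$ individuals, one can compute numbers $\hat\Lambda_i(\phi)$ such that, with probability at least $1-N^{-s}$,
\begin{equation}\label{e:fit}
\max_{i\in\mathcal I,\ \phi\in\cF}\Big|\hat\Lambda_i(\phi)-\int\chi_i\,(\phi\circ F_i)\,dP\Big|
\le C\sqrt{\frac{\log N\,\log(N|\mathcal I||\cF|)}{n'\alpha^2}} .
\end{equation}
\end{proposition}

We say that $P'\in\cP$ \emph{$\eta$-fits} these messages on $\cF$ if the left side of \eqref{e:fit}, with $P'$ in place of $P$, is strictly less than $\eta$.

\subsubsection{Private adversarial estimator}

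We first need discriminators that detect a displacement of the support. Put
\[
\kappa=\frac d{s(1-\theta)},\quad\text{that is,}\quad \kappa=\frac{s+d-1}s\ \text{ if }d\ge2,\qquad\kappa=\frac{s+1}{2s}\ \text{ if }d=1 .
\]

\begin{lemma}\label{l:sep}
For every $K\ge1$, there are $\Delta_0,C_K>0$, depending only on $K,d,s$, and a set $\cF\subset\mathcal B$ with $\log|\cF|\le C_KD\log N$, such that the following hold.
\begin{enumerate}
\item Each $k_\sigma(z,\cdot)$ with $\sigma\in\cS$ and $|z|\le N$ is within $1/N$ of $\cF$ in sup norm.
\item Let $\mu_0,\mu_1$ be measures of mass at most $K$, with charts $(U,u_j,f_j)$ on $B(x,1/K)$, where $|x|\le K$, $\|u_j\|_{C^s}\le K$, $1/K\le f_j\le K$ and $u_0(0)=0$. Put $\Delta=|u_1(0)|$. If $\Delta\le\Delta_0$ and $\|u_1-u_0\|_\infty\le K\Delta$, then
\[
\Delta^\kappa\le C_K\Big(\max_{\phi\in\cF}\Big|\int\phi\,d(\mu_1-\mu_0)\Big|+N^{-1/2}\Big).
\]
\end{enumerate}
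\end{lemma}

We use this set $\cF$. The constants $K,A,C_1,C_2$ are chosen large enough, in this order. Define
\[
\eta_0=C_1\sqrt{(\log N)^3/N},\qquad \eta=\sqrt D\,\eta_0,\qquad H_r=(C_2\eta)^{(1-\theta^r)/d}.
\]
We assume that $\eta$ is below a small constant, since otherwise $\eps_R\gtrsim1$ and any fixed estimator will do. We also assume $R\le R_0=\lceil\log\log N/\log(1/\theta)\rceil$, since $\eps_{R_0}\le C\eps_\infty$. Split the individuals into groups $0,1,\dots,R$ of size $\lfloor n/(R+1)\rfloor$.

\begin{enumerate}
\item \emph{First round.} Groups $0$ and $1$ use the trivial frame. Choose $\hat P_1\in\cP$ that $\eta$-fits group $1$ on $\cF$.
\item \emph{Round $r\ge2$.} Put $H=H_{r-1}$. Take a maximal $H$-separated set $(x_i)$ in $M_{\hat P_{r-1}}$, with charts $\gamma_i(t)=x_i+U_it+G_i(t)$. Group $r$ uses a frame with $\mathbf 1_{B(x_i,4H)}\le\chi_i\le\mathbf 1_{B(x_i,5H)}$ and
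\[
F_i(y)=\frac{U_it}{H}+\frac{y-\gamma_i(t)}{AH^s},\qquad t=U_i^\top(y-x_i).
\]
This map flattens the current estimate and stretches the normal directions. By \eqref{e:vol}, $\sum_i\chi_i\le C_0$ and $|\mathcal I|\le CN$. Choose $\hat P_r\in\cP$ that $\eta$-fits group $r$ on $\cF$ and satisfies $\dH(M_{\hat P_r},M_{\hat P_{r-1}})<H^s$.
\item \emph{Output.} Let $\hat M=M_{\hat P_R}$. Let $\cF_0$ consist of the $k_\sigma(z,\cdot)$ with $\sigma\in\cS$ and $z$ in a maximal $N^{-2}$-separated subset of $\hat M$. Choose $\hat P\in\cP$ that $\eta_0$-fits group $0$ on $\cF_0$, $\eta$-fits group $1$ on $\cF$, and satisfies $\dH(M_{\hat P},\hat M)<H_R^s$.
\end{enumerate}

All these conditions are open for the metric $d_1+\dH$. To make each choice measurable, we take the first admissible term of a fixed dense sequence in $\cP$, or a fixed element if there is none. One may replace $\cP$ by any submodel containing $P$, such as a class of generators.

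\begin{proposition}\label{p:supp}
If $P\in\cP$ $\eta$-fits groups $1,\dots,R$ on $\cF$, then $\dH(M_{\hat P_r},M_P)<H_r^s$ for $1\le r\le R$.
\end{proposition}

Once the support is located, kernel means at its points determine the distribution. Since $\log|\cF_0|\le C\log N$, this last step costs no factor $D$.

\begin{lemma}\label{l:kde}
Let $N\ge C$ and $P_*,P,P'\in\cP$. Suppose that $M_P$ and $M_{P'}$ are within Hausdorff distance $\Delta\le\Delta_1/2$ of $M_*=M_{P_*}$. Let $N^{-1/2}\le\zeta\le1$, and suppose that $|\int k_\sigma(z,\cdot)\,d(P-P')|\le\zeta$ for all $z\in M_*$ and $\sigma\in\cS$. Then, for $\delta\le1$,
\[
d_\delta(P,P')\le C\log N\,\Big(\Delta^\delta+\zeta^{\frac{\beta+\delta}{\beta+d}}\Big).
\]
\end{lemma}

\begin{theorem}\label{t:upper}
Let $R\in\{1,2,\dots,\infty\}$ and $0<\delta\le1$. The procedure above is $\alpha$-LDP, has at most $R$ rounds, and satisfies
\[
\sup_{P\in\cP}\E\,\dH(\hat M,M_P)\lesssim\eps_R,\qquad
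\sup_{P\in\cP}\E\,d_\delta(\hat P,P)\lesssim N^{-\frac{\beta+\delta}{2\beta+2d}}+\eps_R^{\,\delta}.
\]
For $R=1$ and $R=\infty$, both bounds are minimax optimal up to logarithmic factors, uniformly in $D$.
\end{theorem}

For $d\ge2$, the value of $N=n\alpha^2$ that is necessary and sufficient for accuracy $\eps$ is thus as follows, up to logarithms.
\begin{center}
\begin{tabular}{l|c|c}
 & non-interactive & sequentially interactive\\\hline
Hausdorff loss & $D\,\eps^{-2(s+d-1)/s}$ & $D\,\eps^{-2d/s}$\\
Wasserstein loss, $\beta=s-1$ & $D\,\eps^{-2(s+d-1)/s}$ & $\eps^{-2(s+d-1)/s}+D\,\eps^{-2d/s}$
\end{tabular}
\end{center}
Without interaction, learning a smooth generator costs $D$ times as much as learning a density on a known cube. With interaction, not knowing the manifold is free as long as $D\le\eps^{-2(s-1)/s}$.

For $s=2$ and $d\ge2$, the two Hausdorff rates are $\eta^{2/(d+1)}$ and $\eta^{2/d}$. The same exponents appear in Aamari and Knop (2020), as upper and lower bounds on the accuracy attainable from statistical queries of tolerance $\eta$. Here the first is sharp without interaction and the second is sharp with it.

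\section{Results in fixed ambient dimension}\label{s:fixed}

When constants may depend on $D$, the same estimator is optimal for all the losses at once.

\begin{theorem}\label{t:fixed}
Fix $D$ and $\delta>0$. Uniformly in $R\in\{1,2,\dots,\infty\}$,
\[
\rho_n(\delta,R)\approx N^{-1/2}+N^{-\frac{\beta+\delta}{2\beta+2d}}+N^{-\frac{\delta s}{2d}(1-\theta^R)},
\qquad
\rho_n(\mathrm H,R)\approx N^{-\frac s{2d}(1-\theta^R)} .
\]
\end{theorem}

For $R=\infty$, this is the non-private rate of Tang and Yang (2023) with $(n,d)$ replaced by $(n\alpha^2,2d)$. For finite $R$, that substitution rule fails. If $\beta=s-1$ and $d\ge2$, interaction improves the exponent for $d_\delta$ exactly when $\delta<1$. The Hausdorff risk comes within logarithmic factors of its sequential value only when $R\ge(1-o(1))\log\log N/\log(1/\theta)$.

We do not determine the logarithmic factors, nor the sharp power of $D$ when $1<R<\infty$ or $\delta>1$. The estimator searches over $\cP$, and we make no claim about its running time.

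\section{Main proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:lower}}\label{p:lower}

The risks are nonincreasing in $n$, so we may assume that $N$ is large.

\paragraph{An information bound.}
An $\alpha$-LDP channel $Q$ has densities $q(z|y)\in[e^{-\alpha},e^\alpha]$ with respect to $Q(\cdot|0)$. Bounding the Kullback--Leibler divergence by the $\chi^2$ divergence, as in Duchi et al.\ (2018), gives
\[
\KL(QP,QP')\le e^\alpha\int\Big[\int(q(z|y)-1)\,d(P-P')(y)\Big]^2Q(dz|0).
\]
So, for a fixed channel and a random pair $(P,P')$,
\begin{equation}\label{e:kl}
\E\,\KL(QP,QP')\le C\alpha^2\sup_{|\phi|\le1}\E\Big[\int\phi\,d(P-P')\Big]^2 .
\end{equation}

\paragraph{The base distribution.}
Write $\R^D=\R^d\times\R^m$, so that $m\ge D/(d+1)$. Fix $h_0=h_0(d)>0$ and a smooth closed hypersurface $M_0$ in the ball of radius $1/2$ of $\R^{d+1}$, whose intersection with $[-2h_0,2h_0]^{d+1}$ is $[-2h_0,2h_0]^d\times\{0\}$. Let $P_0$ be uniform on $M_0$, with density $f_0$, and let $I_0=(-h_0/2,h_0/2)^d$.

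\paragraph{The density term.}
Cut $I_0$ into $J^d$ equal cubes. Let $\psi_j$ be copies of a fixed smooth function of mean zero, rescaled to have support inside these cubes. For $\nu\in\{0,1\}^{J^d}$ and $0<a\le c$, let $P_\nu\in\cP$ be obtained by replacing $f_0$ with $f_0(1+aJ^{-\beta}\sum_j\nu_j\psi_j)$ on $I_0\times\{0\}$. The discriminator $cJ^{-\delta}\sum_j(\nu_j-\nu_j')\psi_j$ shows that
\[
d_\delta(P_\nu,P_{\nu'})\ge caJ^{-\beta-\delta-d}\sum_j|\nu_j-\nu_j'| .
\]
By \eqref{e:kl} and the chain rule, the transcripts for neighbouring $\nu,\nu'$ have divergence at most $CNa^2J^{-2\beta-2d}$. When this is bounded, Assouad's lemma (Tsybakov, 2009, Theorem 2.12) gives an expected Hamming error of at least $cJ^d$, hence a risk of at least $caJ^{-\beta-\delta}$. Take first $(J,a)=(\lceil N^{1/(2\beta+2d)}\rceil,c)$ and then $(J,a)=(1,cN^{-1/2})$.

\paragraph{Reduction to graphs.}
Now let $\delta\le1$. For $u:\R^d\to\R^m$ vanishing outside $I_0$, obtain $P_u$ from $P_0$ by moving each point $(t,0)$, $t\in I_0$, to $(t,u(t))$. Let $\mathcal U$ be the set of such $u$ with $\|u\|_{C^s}\le c_0$, for a small constant $c_0$.

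For $u\in\mathcal U$, the local parametrizations of $M_0$ change by $O(c_0)$ in $C^s$ norm. The inverse function theorem in $\R^d$ turns them into graphs over the new tangent spaces, with $C^{s-1}$ densities. So $P_u\in\cP$ when $L\ge L_0$.

For $u,u'\in\mathcal U$ and $t\in I_0$, the point $(t,u(t))$ is at distance at least $|u(t)-u'(t)|/2$ from $M_{P_{u'}}$. Using the discriminator $\min(1,\dist(\cdot,M_{P_{u'}}))^\delta$, we get
\[
d_\delta(P_u,P_{u'})\ge c\int|u-u'|^\delta,\qquad \dH(M_{P_u},M_{P_{u'}})\ge c\int|u-u'| .
\]
An estimator can be replaced by an almost closest member of this family, at the cost of a factor $2$. It is therefore enough to bound $\sup_{u\in\mathcal U}\E\int|\hat u-u|^\delta$ from below, for an arbitrary estimator $\hat u$.

\paragraph{The prior.}
Let $R<\infty$ and $\tilde N=N(\log N)^3$. Put
\[
h_r=h_0\tilde N^{-\frac{1-\theta^r}{2d}}\quad(r<R),\qquad h_R=h_0\,m^{\frac{1-\theta}{2d}}\tilde N^{-\frac{1-\theta^R}{2d}} .
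\]
The ratios $x_r=h_r/h_{r-1}$ increase with $r$. Assume for now that
\begin{equation}\label{e:ratio}
x_R=\big(m\tilde N^{-\theta^{R-1}}\big)^{\frac{1-\theta}{2d}}\le\tfrac14 ,
\end{equation}
which forces $R\le C\log\log N$.

The \emph{core} of a cube is the concentric cube of half the side. The cube $I_0$ has level $0$. In the core of each cube of level $r-1$, place $\lfloor1/(2x_r)\rfloor^d$ disjoint cubes of side $h_r$, which have level $r$. The cores of level $R$ have total volume at least $c4^{-dR}$.

For a cube $I$ with centre $t_I$ and side $h_I$, put $\tau_I(t)=(t-t_I)/h_I$. Let $\psi:\R^d\to[0,1]$ be smooth, supported in $(-\frac12,\frac12)^d$ and equal to $1$ on $[-\frac14,\frac14]^d$. Let the $\xi_I$ be independent $m\times(d+1)$ standard Gaussian matrices, and set
\[
u(t)=\lambda\sum_Ih_I^s\,\psi(\tau_I(t))\,\xi_I\binom1{\tau_I(t)},\qquad\lambda=\frac1{\sqrt m\,(\log N)^2}.
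\]
There are at most $N$ cubes. With probability at least $0.9$, all the $\xi_I$ have norm at most $C\sqrt{m\log N}$. On this event $\|u\|_{C^s}\le C(R+1)(\log N)^{-3/2}$, so $u\in\mathcal U$. Note that $P_u$ and the transcript are well defined for every $u$.

\paragraph{Three experiments.}
Fix a chain $I_0\supset I_1\supset\dots\supset I_R$ of cubes, one of each level, with matrices $\xi_0,\dots,\xi_R$. Obtain $u^{(r)}$ from $u$ by replacing $\xi_r,\dots,\xi_R$ with independent copies, using fresh copies for each $r$. Consider three joint laws of all these matrices and the transcript.
\begin{itemize}
\item Under $\PP_0$, all data are drawn from $P_u$.
\item Under $\PP_1$, the data of round $r<R$ are drawn from $P_{u^{(r)}}$, and those of round $R$ from $P_u$.
\item Under $\PP_2$, the data of every round $r$ are drawn from $P_{u^{(r)}}$.
\end{itemize}
We claim that
\begin{equation}\label{e:hybrid}
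\KL(\PP_1,\PP_0)\le0.02,\qquad \KL(\PP_1,\PP_2)\le m .
\end{equation}

Fix $1\le r\le R$. Under $\PP_1$, condition on the public seed, the matrices off the chain, $\xi_0,\dots,\xi_{r-2}$, and the messages of the rounds before $r$. This fixes the channels of round $r$. The functions $u^{(j)}$ with $j<r$ do not involve $\xi_{r-1},\dots,\xi_R$ or the copies used in $u^{(r)}$. These matrices therefore remain independent standard Gaussian.

Outside $I_r$ we have $u=u^{(r)}$. On $I_r$, write $\tau=\tau_{I_{r-1}}(t)$, so that $\psi(\tau)=1$. There $u$ and $u^{(r)}$ equal one fixed function plus $\lambda h_{r-1}^sY_t$ and $\lambda h_{r-1}^sY_t'$ respectively, where
\[
Y_t=\xi_{r-1}\binom1\tau+x_r^sV_t,\qquad Y'_t=\xi_{r-1}\binom1\tau+x_r^sV'_t .
\]
Here $V,V'$ are i.i.d.\ centred Gaussian fields, independent of $\xi_{r-1}$. Their $m$ coordinates are i.i.d., with variance at most $(1+d)\sum_{j\ge r}(h_j/h_r)^{2s}\le C$. For $|\phi|\le1$, there are thus functions $|\phi_t|\le1$ such that
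\[
\E\Big[\int\phi\,d(P_u-P_{u^{(r)}})\Big]^2
=2f_0^2\iint_{I_r^2}\Big(\E\,\phi_t(Y_t)\phi_{t'}(Y_{t'})-\E\,\phi_t(Y_t)\phi_{t'}(Y'_{t'})\Big)dt\,dt'.
\]
Let $\varrho$ and $\varrho'$ be the coordinatewise correlations of $(Y_t,Y_{t'})$ and $(Y_t,Y'_{t'})$. The variances are at least $1$, so $|\varrho-\varrho'|\le Cx_r^{2s}$. By Lagrange's identity,
\[
|\varrho'|\le\frac{|1+\langle\tau,\tau'\rangle|}{\sqrt{(1+|\tau|^2)(1+|\tau'|^2)}}\le1-c|\tau-\tau'|^2 .
\]
By Mehler's formula, the two expectations equal $\sum_kb_k\varrho^k$ and $\sum_kb_k\varrho'^k$. Here $b_k$ is the inner product of the degree $k$ Hermite components of $\phi_t$ and $\phi_{t'}$, after standardizing their arguments. In particular $\sum_k|b_k|\le1$, whatever $m$ is. Since $|\varrho^k-\varrho'^k|\le|\varrho-\varrho'|/(1-|\varrho'|)$ for all $k$,
\begin{align*}
\E\Big[\int\phi\,d(P_u-P_{u^{(r)}})\Big]^2
&\le C\iint_{I_r^2}\min\Big(1,\frac{x_r^{2s-2}h_r^2}{|t-t'|^2}\Big)dt\,dt'\\
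&\le C\,h_r^{2d}\,x_r^{(s-1)\min(d,2)}\log N
= C\,\big(h_r/h_{r-1}^\theta\big)^{\frac{2d}{1-\theta}}\log N .
\end{align*}
The right side is at most $C\log N/\tilde N$ for $r<R$, and at most $Cm\log N/\tilde N$ for $r=R$. By \eqref{e:kl} and the chain rule, the two divergences in \eqref{e:hybrid} are at most $CR(\log N)^{-2}$ and $Cm(\log N)^{-2}$. This proves the claim.

\paragraph{Conclusion.}
Fix $t$ in the core of $I_R$, and let $E=\{|\hat u(t)-u(t)|\le e^{-11}\lambda h_R^s\sqrt m\}$. Under $\PP_2$, the matrix $\xi_R$ is independent of the transcript and of the other matrices. A ball of radius $a\sqrt m$ has standard Gaussian measure at most $(a\sqrt e)^m$, so $\PP_2(E)\le e^{-10m}$. By data processing and Pinsker's inequality,
\[
\PP_1(E)\le\frac{\KL(\PP_1,\PP_2)+\log2}{10m}\le0.2,\qquad\PP_0(E)\le0.3 .
\]
Hence $\PP_0(E^c\cap\{u\in\mathcal U\})\ge0.6$. Integrating over all cores of level $R$,
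\[
\sup_{u\in\mathcal U}\E\int|\hat u-u|^\delta\ge c4^{-dR}(\lambda\sqrt m\,h_R^s)^\delta
\gtrsim\Big(\frac{D^{1-\theta}}{N^{1-\theta^R}}\Big)^{\frac{\delta s}{2d}} .
\]

For an arbitrary sequential mechanism, use only levels $0$ and $1$, with $h_1=c(m/N)^{1/(2d)}$. Take $\PP_1=\PP_0$, and under $\PP_2$ draw all data from $P_{u^{(1)}}$. For every value of the matrices, $|\int\phi\,d(P_u-P_{u^{(1)}})|\le Ch_1^d$. Applying \eqref{e:kl} conditionally on the matrices and the past gives $\KL(\PP_1,\PP_2)\le CNh_1^{2d}\le m$. The same conclusion then gives a lower bound $\gtrsim(D/N)^{\delta s/(2d)}$, valid for every $R$.

Finally, if \eqref{e:ratio} fails, then $N^{\theta^R}\le CD^\theta$. In that case $\underline\eps_R\le C(D/N)^{s/(2d)}$, and the sequential bound suffices. \qed

\subsection{Proof of Proposition \ref{p:mech}}

Given $(\sigma,\omega,\vartheta)$, the probabilities of a value of $Y$ under two inputs have ratio at most $\frac{1+\tanh(\alpha/2)}{1-\tanh(\alpha/2)}=e^\alpha$. This proves privacy.

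Let $\phi$ be in the unit ball of $\mathcal H_{\sigma_0}$. The variables $e_z=\sqrt2\cos(\langle\omega,z\rangle/\sigma_0+\vartheta_i)$ satisfy $\E e_ze_y=k_{\sigma_0}(z,y)$. So $k_{\sigma_0}(z,\cdot)\mapsto e_z$ extends to an isometry. This provides $a_\phi=a_\phi(\omega,\vartheta_i)$ with $\E a_\phi^2\le1$ and $\E[a_\phi e_y]=\phi(y)$ for all $y$. Put
\[
T=\sqrt2\,C_0|\cS|\,\mathbf 1_{\sigma=\sigma_0}\,a_\phi\,Y/\tanh(\alpha/2).
\]
The terms of $\Psi$ with index other than $i$ have mean zero given $(X,\sigma,\omega,\vartheta_i)$. Therefore
\[
\E[T\,|\,X]=\chi_i(X)\phi(F_i(X)),\qquad\E T^2\le C\alpha^{-2}\log N .
\]
Let $\hat\Lambda_i(\phi)$ be the median of the means of $T$ over $b=\lceil8\log(N^s|\mathcal I||\cF|)\rceil$ blocks of $\lfloor n'/b\rfloor$ individuals. By the inequalities of Chebyshev and Hoeffding, its error exceeds $2(\E T^2/\lfloor n'/b\rfloor)^{1/2}$ with probability at most $e^{-b/8}$. A union bound gives \eqref{e:fit}. If $n'<b$, take $\hat\Lambda_i(\phi)=0$, and \eqref{e:fit} holds because $|\phi|\le1$. \qed

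\subsection{Proof of Lemma \ref{l:sep}}

Constants in this proof may depend on $K$.

\paragraph{The discriminators.}
Let $p(\tau)=x+U\tau+q(\tau)$, where $|x|\le K$, $U$ is a linear isometry, and $q$ is a polynomial of degree less than $s$ whose coefficients lie in $(\operatorname{Im}U)^\perp$ and have norm at most $K$. Let $v\perp\operatorname{Im}U$ be a unit vector, and let $\sigma\le h$ belong to $\cS$. Define
\[
\ell(y)=\big\langle v,\,y-p(U^\top(y-x))\big\rangle,\qquad
w(y)=\sigma^{-d}\int_{B_h}k_\sigma(p(\tau),y)\,d\tau,\qquad
\phi=c_1\Big(\frac\sigma h\Big)^{d/2}\frac{w\,\ell}\sigma .
\]
We check that $\phi\in\mathcal B$ for small $c_1$. Since $\ell(p(\tau))=0$, the function $z\mapsto\ell(p(\tau)+\sigma z)/\sigma$ is a polynomial of bounded degree, with bounded coefficients, in the $d+1$ orthonormal coordinates $(U^\top z,\langle v,z\rangle)$. Expand it in Hermite polynomials. This writes $\phi_\tau=k_\sigma(p(\tau),\cdot)\ell/\sigma$ as a bounded combination of the derivatives $\sigma^{|j|}\partial_z^jk_\sigma(z,\cdot)$ at $z=p(\tau)$, taken along these $d+1$ directions. Inner products of such functions in $\mathcal H_\sigma$ are derivatives of the kernel. As $|p(\tau)-p(\tau')|\ge|\tau-\tau'|$, we get
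\[
|\langle\phi_\tau,\phi_{\tau'}\rangle_{\mathcal H_\sigma}|\le Ce^{-|\tau-\tau'|^2/4\sigma^2},
\qquad\text{hence}\qquad
\Big\|\int_{B_h}\phi_\tau\,d\tau\Big\|^2_{\mathcal H_\sigma}\le C(h\sigma)^d .
\]
Since $\phi=c_1(h\sigma)^{-d/2}\int_{B_h}\phi_\tau\,d\tau$, it belongs to $\mathcal B$.

For fixed $(h,\sigma)$, the parameters $(x,U,q,v)$ lie in a Euclidean ball of radius $C$ and dimension at most $CD$. The formula for $\phi(y)$ makes sense on this whole ball. It is $N^C$-Lipschitz there, uniformly in $y$, because the Gaussian factor dominates the polynomial one. So these functions have a $1/N$-net in sup norm of cardinality $N^{CD}$. The same is true of the $k_\sigma(z,\cdot)$ with $|z|\le N$. Let $\cF$ be the union of these nets.

\paragraph{Separation.}
As $\kappa>1/2$, we may assume $\Delta\ge1/N$. Let $\gamma_j(t)=x+Ut+u_j(t)$. Take for $p$ the Taylor polynomial of $\gamma_0$ at $0$, and $v=u_1(0)/\Delta$. Choose $h\in\cS$ with $c_2\Delta^{1/s}/2<h\le c_2\Delta^{1/s}$, where $c_2\le1$ is fixed below. Take $\sigma=h$ if $d\ge2$, and $\sigma\in\cS\cap[\Delta,2\Delta)$ if $d=1$. For small $\Delta_0$, we have $h^s\le\Delta\le\sigma\le h$.

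The interpolation inequality between H\"older norms gives $\|\nabla(u_1-u_0)\|_\infty\le C\Delta^{1-1/s}$. With Taylor's formula, this yields
\[
|\ell(\gamma_0(t))|\le C|t|^s,\qquad \ell(\gamma_1(t))\ge\Delta-C\Delta^{1-1/s}|t|-C|t|^s .
\]
Since $|\gamma_j(t)-p(\tau)|\ge|t-\tau|$, we have $\int w(\gamma_j(t))|t|^a\,dt\le Ch^{d+a}$ for $a\in\{1,s\}$. Next, if $t,\tau\in B_h$ and $|t-\tau|\le\sigma$, then $|\gamma_1(t)-p(\tau)|\le C(\Delta+h^s+\sigma)\le C\sigma$. So $w(\gamma_1(t))\ge c$ on $B_h$, and $\gamma_1(B_h)\subset B(x,1/K)$ for small $\Delta_0$. Outside $B(x,1/K)$, we have $w|\ell|\le C\sigma^{-d}e^{-c/\sigma^2}\le Ce^{-c'/h^2}$. Altogether,
\[
\int w\ell\,d(\mu_1-\mu_0)\ge\Delta h^d\,(c-Cc_2-Cc_2^s)-Ce^{-c'/h^2},
\]
with constants independent of $c_2$. Choose $c_2$ small, and then $\Delta_0$ small. The right side is then at least $c\Delta h^d$, so
\[
\int\phi\,d(\mu_1-\mu_0)\ge c\,\Delta\,h^{d/2}\sigma^{d/2-1}\ge c\,\Delta^\kappa .
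\]
Passing to the nearest element of $\cF$ costs at most $2K/N$. \qed

\subsection{Proof of Proposition \ref{p:supp}}

At round $r$, let $\Delta_*=\dH(M_{\hat P_r},M_P)$, which we may assume positive. Label the two measures $P^0,P^1$ so that some $x_*\in M_{P^0}$ is at distance $\Delta_*$ from $M_{P^1}$. Both measures $\eta$-fit group $r$, so for all $i$ and all $\phi\in\cF$,
\begin{equation}\label{e:both}
\Big|\int\chi_i\,(\phi\circ F_i)\,d(P^1-P^0)\Big|\le2\eta .
\end{equation}

\paragraph{First round.}
Suppose that $\Delta_*\ge\Delta_2:=\min(\Delta_1,\Delta_0/K)$. By \eqref{e:vol}, for a small constant $\sigma\in\cS$,
\[
\int k_\sigma(x_*,\cdot)\,d(P^0-P^1)\ge c\sigma^d-e^{-\Delta_2^2/2\sigma^2}\ge c' .
\]
For small $\eta$, this contradicts \eqref{e:both} and the first part of Lemma \ref{l:sep}. So $\Delta_*<\Delta_2$. If $K$ is large, Lemma \ref{l:chart} at $x_*$ shows that $(P^0,P^1)$ satisfies the hypotheses of the second part of Lemma \ref{l:sep}, with $\Delta_*\le\Delta\le K\Delta_*$. Hence $\Delta_*\le C\eta^{1/\kappa}$, which is less than $H_1^s=(C_2\eta)^{1/\kappa}$ for large $C_2$.

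\paragraph{Round $r\ge2$.}
Put $H=H_{r-1}$, which is small. By induction, $P$ is an admissible choice for $\hat P_r$. So both supports are within $H^s$ of $M_{\hat P_{r-1}}$. Choose $i$ with $|x_*-x_i|\le2H$, and put $t_*=U_i^\top(x_*-x_i)$.

By Lemma \ref{l:chart}, $P^j$ has a chart $(U_i,G^j,f^j)$ on $B(x_i,a_1)$ with $|G^j-G_i|\le CH^s$. Each point of the graph of $G^1$ over $B_{3H}$ is within $\Delta_*$ of the Lipschitz graph of $G^0$. Therefore
\begin{equation}\label{e:graph}
\Delta_*\le|G^1(t_*)-G^0(t_*)|,\qquad\sup_{B_{3H}}|G^1-G^0|\le C\Delta_* .
\end{equation}
Let $\mu_j$ be $H^{-d}$ times the image of $\chi_iP^j$ under $F_i$. Its mass is at most $C$. It is carried by the graph over $\operatorname{Im}U_i$ of
\[
u_j(\tau)=\frac{(G^j-G_i)(H\tau)}{AH^s},
\]
and its density in $\tau$ is $f^j(H\tau)$ on $B_3$. The sup norm and the top H\"older seminorm of $u_j$ on $B_3$ are at most $C/A$, so $\|u_j\|_{C^s}\le C/A$ by interpolation.

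Recentre both charts at $x=F_i(x_*)$. By \eqref{e:graph}, the hypotheses of Lemma \ref{l:sep} hold with a constant $K$ independent of $A\ge1$, and $\Delta_*/(AH^s)\le\Delta\le C/A$. Take $A$ so large that $C/A\le\Delta_0$. Then \eqref{e:both} gives
\[
\Delta_*\le CH^s\big(\eta H^{-d}\big)^{1/\kappa}=CH^{s\theta}\eta^{1/\kappa}=CC_2^{-1/\kappa}H_r^s<H_r^s .
\]
The constant $C$ does not depend on $r$, so one value of $C_2$ serves for all rounds. \qed

\subsection{Proof of Lemma \ref{l:kde}}

We use the following interpolation inequality, proved in Appendix \ref{s:app}.

\begin{lemma}\label{l:interp}
Let $P,P'\in\cP$ satisfy $\dH(M_P,M_{P'})\le\Delta\le\Delta_1$. For $\delta\le1$ and $g:\R^D\to\R$,
\[
\Big|\int g\,d(P-P')\Big|\le C[g]_\delta\,\Delta^\delta+C\sup_{M_P}|g|\ d_1(P,P')^{\frac\beta{\beta+1}} .
\]
\end{lemma}

\paragraph{Smoothing on $M_*$.}
For $y\in\R^D$ and $\sigma\le1/2$, define
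\[
S_\sigma g(y)=(2\pi\sigma^2)^{-d/2}\int_{M_*}k_\sigma(z,y)g(z)\,d\!\vol(z),\qquad T_\sigma=\frac{4S_\sigma-S_{2\sigma}}3,
\]
and write $\|g\|_*=\sup_{M_*}|g|$. By \eqref{e:vol}, in operator norm and on all of $\R^D$,
\begin{equation}\label{e:deriv}
|\nabla^kT_\sigma g|\le C\sigma^{-k}\|g\|_*,\qquad 0\le k\le4 .
\end{equation}
In the chart at $y\in M_*$, we have $|\gamma(t)-y-Ut|\le C|t|^2$ and $0\le|\gamma(t)-y|^2-|t|^2\le C|t|^4$, and the volume element is $1+O(|t|^2)$. Outside the chart, the kernel is exponentially small. Hence
\[
\Big|T_\sigma g(y)-\int_{\R^d}n_\sigma(t)g(y+Ut)\,dt\Big|\le C\sigma^2\big(\|g\|_\infty+[g]_1\big),
\]
where $n_\sigma$ is the corresponding combination of two Gaussian densities. It has integral $1$, and its moments of orders $1$, $2$ and $3$ vanish. By Taylor's formula and \eqref{e:deriv}, for $\sigma\le\sigma'$,
\begin{equation}\label{e:approx}
\|(I-T_\sigma)g\|_*\le C\sigma\|g\|_{C^1},\qquad
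\|(I-T_\sigma)T_{\sigma'}g\|_*\le C\Big(\frac{\sigma^4}{\sigma'^4}+\frac{\sigma^2}{\sigma'}\Big)\|g\|_* .
\end{equation}

\paragraph{Multiscale decomposition.}
Let $\|g\|_{C^1}\le1$, and let $q\le1/2$ be a negative power of $2$. Set $\sigma_j=q^{j+1}$, $g_0=g$ and $g_{j+1}=(I-T_{\sigma_j})g_j$. Then $g_j=g-\sum_{i<j}T_{\sigma_i}g_i$. Let $C_3\ge1$ be the constant in \eqref{e:approx}. If $\|g_i\|_*\le2C_3q^i$ for all $i<j$, then
\[
\|g_{j+1}\|_*\le C_3q^{j+1}+2C_3^2\sum_{i<j}q^i\big(q^{4(j-i)}+q^{2j+1-i}\big)\le C_3q^{j+1}(1+6C_3q).
\]
Fix $q\le1/(6C_3)$. By induction, $\|g_j\|_*\le2C_3q^j$ for all $j$.

Let $b=\zeta^{1/(\beta+d)}$, let $J\le C\log N$ be the first index with $q^J\le b$, and put $\Phi=\sum_{j<J}T_{\sigma_j}g_j$. All the bandwidths used belong to $\cS$. The hypothesis of the lemma and \eqref{e:deriv} give
\[
\Big|\int\Phi\,d(P-P')\Big|\le C\zeta\sum_{j<J}\sigma_j^{1-d}\le Cb^{\beta+1}\log N,\qquad[\Phi]_1\le C\log N .
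\]
Since $\|g-\Phi\|_*\le Cb$, we have $|g-\Phi|\le C(b+\Delta\log N)$ on $M_P$. Put $W=d_1(P,P')\le2$. Apply Lemma \ref{l:interp} to $g-\Phi$ and take the supremum over $g$:
\[
W\le C\log N\,(\Delta+b^{\beta+1})+Cb\,W^{\frac\beta{\beta+1}} .
\]
By Young's inequality, the last term is at most $W/2+Cb^{\beta+1}$. This proves the case $\delta=1$.

\paragraph{Rougher discriminators.}
Let $\delta<1$, $\|g\|_{C^\delta}\le1$ and $\lambda=W^{1/(\beta+1)}$, assuming $W>0$. The function $\tilde g(y)=\inf_z\{g(z)+\lambda^{\delta-1}|y-z|\}$ satisfies $[\tilde g]_1\le\lambda^{\delta-1}$, $[\tilde g]_\delta\le1$ and $|g-\tilde g|\le\lambda^\delta$. Lemma \ref{l:interp}, applied to $g-\tilde g$, gives
\[
d_\delta(P,P')\le\lambda^{\delta-1}W+C\Delta^\delta+C\lambda^\delta W^{\frac\beta{\beta+1}}\le C\Delta^\delta+CW^{\frac{\beta+\delta}{\beta+1}} .
\]
The result follows, since $\delta\le\frac{\beta+\delta}{\beta+1}\le1$. \qed

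\subsection{Proof of Theorem \ref{t:upper}}

Each individual sends one $\alpha$-LDP message, and each frame depends only on earlier rounds.

Let $\mathcal E$ be the event that $P$ $\eta$-fits groups $1,\dots,R$ on $\cF$ and $\eta_0$-fits group $0$ on $\cF_0$. Apply Proposition \ref{p:mech} to each group $r\ge1$ conditionally on the earlier ones. Apply it to group $0$ conditionally on $\hat M$, which is independent of that group. As $\log|\cF|\le CD\log N$ and $\log|\cF_0|\le C\log N$, we get $\PP(\mathcal E^c)\le(R+1)N^{-s}$ for large $C_1$.

On $\mathcal E$, Proposition \ref{p:supp} gives $\dH(\hat M,M_P)<H_R^s\lesssim\eps_R$. So $P$ is an admissible choice for $\hat P$. Since $k_\sigma$ is $N$-Lipschitz in $z$, Lemma \ref{l:kde} applies to $(\hat P_R,P,\hat P)$ with $\Delta=H_R^s$ and $\zeta=3\eta_0$. Thus, on $\mathcal E$,
\begin{equation}\label{e:onE}
d_\delta(\hat P,P)\lesssim N^{-\frac{\beta+\delta}{2\beta+2d}}+\eps_R^{\,\delta}.
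\end{equation}
Both losses are at most $2$, so $\mathcal E^c$ contributes a negligible amount. Optimality follows from Theorem \ref{t:lower}. \qed

\subsection{Proof of Theorem \ref{t:fixed}}

Constants now depend on $D$, so $\eps_R\approx\underline\eps_R$. Theorems \ref{t:lower} and \ref{t:upper} settle the Hausdorff loss and the case $\delta\le1$.

Let $\delta>1$ and $b=N^{-1/(2\beta+2d)}$. Since $s\ge\beta+1$, we have $1/\kappa\ge(\beta+1)/(\beta+d)$, and therefore $\eps_R\le\eps_1\le Cb^{\beta+1}$. In particular $\eps_R^\delta\le Cb^{\beta+\delta}$. So the third term of the rate is dominated by the second, and Theorem \ref{t:lower} gives the lower bound.

For the upper bound, work on $\mathcal E$. By \eqref{e:onE}, $d_1(\hat P,P)\lesssim b^{\beta+1}$. Put $\Gamma_\sigma(z)=\int k_\sigma(z,\cdot)\,d(\hat P-P)$. Both measures fit group $1$, so $|\Gamma_\sigma(z)|\le3\eta$ for $|z|\le N$ and $\sigma\in\cS$. By \eqref{e:vol}, the $(\sigma\log N)$-neighbourhood of $M_P\cup M_{\hat P}$ has Lebesgue measure at most $C\sigma^{D-d}(\log N)^D$. Outside it, the integral of $|\Gamma_\sigma|$ is at most $C\sigma^D/N$, by the Gaussian tail. Hence
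\[
\sigma^{-D}\int|\Gamma_\sigma(z)|\,dz\lesssim\sigma^{-d}N^{-1/2}.
\]
Let $\|g\|_{C^\delta}\le1$, and let $g=\sum_{j\ge0}g_j$ be its Littlewood--Paley decomposition. With $\sigma=2^{-j}$, the spectrum of $g_j$ lies in the ball of radius $2/\sigma$, and we have $\|g_j\|_\infty\le C\sigma^\delta$ and $[g_j]_1\le C\sigma^{\delta-1}$. On that ball, division by the Fourier transform of the Gaussian amounts to convolution with a fixed Schwartz function at scale $\sigma$. So $g_j=\sigma^{-D}\int a_j(z)k_\sigma(z,\cdot)\,dz$ with $\|a_j\|_\infty\le C\sigma^\delta$. Consequently
\[
\int g\,d(\hat P-P)\lesssim\sum_{2^{-j}\ge b}2^{-j(\delta-d)}N^{-1/2}+\sum_{2^{-j}<b}2^{-j(\delta-1)}b^{\beta+1}\lesssim N^{-1/2}+b^{\beta+\delta}.
\]
The contribution of $\mathcal E^c$ is again negligible. \qed

\appendix
\section{Complementary proofs}\label{s:app}

\subsection{Proof of Lemma \ref{l:chart}}

It suffices to treat $\Delta>0$. Take $x'\in M_{P'}$ with $|x'-x|\le\Delta$. Let $(\tilde U,\tilde G,\tilde f)$ be the chart of $P'$ at $x'$, with parametrization $\tilde\gamma$, and let $\pi$ be the projection onto $(\operatorname{Im}U)^\perp$.

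For a unit vector $e$, the point $\tilde\gamma(\sqrt\Delta\,e)$ is within $C\sqrt\Delta$ of $x$ and within $\Delta$ of $M_P$. Since $|G(t)|\le C|t|^2$, it is within $C\Delta$ of $x+\operatorname{Im}U$. Since also $|\tilde G(t)|\le C|t|^2$, we get $|\pi\tilde Ue|\le C\sqrt\Delta$.

Consider the map $\tau\mapsto U^\top(\tilde\gamma(\tau)-x)$. For a small constant $a_2$ and small $\Delta_1$, its differential on $B_{a_2}$ stays within $1/4$ of a fixed orthogonal matrix. Its value at $0$ has norm at most $\Delta$. It is therefore injective on $B_{a_2}$, and it has an inverse $\varphi$ on $B_{a_1}$, where $a_1=a_2/4$, with $\|\varphi\|_{C^s}\le C$. Every point of $M_{P'}\cap B(x,a_1)$ lies in $\tilde\gamma(B_{a_2})$. So
\[
G'=\pi(\tilde\gamma\circ\varphi-x),\qquad f'=(\tilde f\circ\varphi)\,|\det\nabla\varphi|
\]
define the required chart. The bound on $\|f'\|_{C^\beta}$ uses $\beta\le s-1$.

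Finally, for $t\in B_{a_1}$, the point $x+Ut+G'(t)$ of $M_{P'}$ is within $\Delta$ of some $\gamma(t')$. Then $|t-t'|\le\Delta$, and so $|G'(t)-G(t)|\le\Delta+|G(t')-G(t)|\le C\Delta$. \qed

\subsection{Proof of Lemma \ref{l:interp}}

Let $(x_i)$ be a maximal $(a_1/8)$-separated subset of $M_P$. It has at most $C$ points. Let $\zeta_i\in[0,1]$ be a fixed smooth function of $|y-x_i|^2$, equal to $1$ on $B(x_i,a_1/4)$ and supported in $B(x_i,a_1/2)$. The functions $\chi_i=\zeta_i\prod_{j<i}(1-\zeta_j)$ sum to $1$ on $M_P\cup M_{P'}$.

Let $(\gamma,f)$ and $(\gamma',f')$ be the parametrizations and densities of $P$ and $P'$ at $x_i$, in the common frame $U_i$ of Lemma \ref{l:chart}. Put $e_i=(\chi_i\circ\gamma)f-(\chi_i\circ\gamma')f'$. This function is supported in $B_{a_1/2}$, and $\|e_i\|_{C^\beta}\le C$. Since $|\gamma-\gamma'|\le C\Delta$,
\[
\Big|\int g\,d(P-P')\Big|\le C[g]_\delta\Delta^\delta+\sup_{M_P}|g|\sum_i\|e_i\|_{L^1}.
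\]
Write $W=d_1(P,P')$, and assume $W>0$. For $\psi:\R^d\to\R$,
\[
\int\psi\,e_i=\int\chi_i(y)\,\psi(U_i^\top(y-x_i))\,d(P-P')(y)\le C\|\psi\|_{C^1}W .
\]
Let $\mathcal K_\lambda$ be a smooth, compactly supported kernel of order $\lceil\beta\rceil$ and bandwidth $\lambda\le2$. By duality, the last display gives $\|\mathcal K_\lambda*e_i\|_{L^1}\le CW/\lambda$. By Taylor's formula, $\|e_i-\mathcal K_\lambda*e_i\|_{L^1}\le C\lambda^\beta$. The choice $\lambda=W^{1/(\beta+1)}$ gives $\|e_i\|_{L^1}\le CW^{\beta/(\beta+1)}$. \qed

\section*{References}
\small
\begin{description}\setlength{\itemsep}{0pt}
\item Aamari, E. and Knop, A. (2020). Adversarial manifold estimation. arXiv:2011.04259.
\item Aamari, E. and Levrard, C. (2019). Nonasymptotic rates for manifold, tangent space and curvature estimation. \emph{Ann. Statist.}, 47.
\item Albert, M., Chevallier, J., Laurent, B. and Sacko, O. (2024). Minimax density estimation in the adversarial framework under local differential privacy. arXiv preprint.
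\item Balog, M., Tolstikhin, I. and Sch\"olkopf, B. (2018). Differentially private database release via kernel mean embeddings. \emph{ICML}.
\item Butucea, C., Dubois, A., Kroll, M. and Saumard, A. (2020). Local differential privacy: elbow effect in optimal density estimation and adaptation over Besov ellipsoids. \emph{Bernoulli}, 26.
\item Butucea, C., Rohde, A. and Steinberger, L. (2023). Interactive versus noninteractive locally differentially private estimation: two elbows for the quadratic functional. \emph{Ann. Statist.}, 51.
\item Divol, V. (2022). Measure estimation on manifolds: an optimal transport approach. \emph{Probab. Theory Related Fields}, 183.
\item Duchi, J., Jordan, M. and Wainwright, M. (2018). Minimax optimal procedures for locally private estimation. \emph{J. Amer. Statist. Assoc.}, 113.
\item Dziugaite, G. K., Roy, D. and Ghahramani, Z. (2015). Training generative neural networks via maximum mean discrepancy optimization. \emph{UAI}.
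\item Gao, M., Hung, E. K. H., Wu, Y. and Yu, Y. (2026). Differentially private score estimation with applications to score-based generative models. arXiv:2611.25536.
\item Genovese, C., Perone-Pacifico, M., Verdinelli, I. and Wasserman, L. (2012). Manifold estimation and singular deconvolution under Hausdorff loss. \emph{Ann. Statist.}, 40.
\item Harder, F., Adamczewski, K. and Park, M. (2021). DP-MERF: differentially private mean embeddings with random features for practical privacy-preserving data generation. \emph{AISTATS}.
\item He, Y. (2026). Intrinsic-dimensional Wasserstein guarantees for private synthetic measures. arXiv:2609.17624.
\item Joseph, M., Mao, J. and Roth, A. (2020). Exponential separations in local differential privacy. \emph{SODA}.
\item Kasiviswanathan, S., Lee, H., Nissim, K., Raskhodnikova, S. and Smith, A. (2011). What can we learn privately? \emph{SIAM J. Comput.}, 40.
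\item Liu, Y., Chang, X. and Hu, Q. (2026). Sharp critical rates for locally private distribution estimation. arXiv:2611.01289.
\item Perchet, V., Rigollet, P., Chassang, S. and Snowberg, E. (2016). Batched bandit problems. \emph{Ann. Statist.}, 44.
\item Rahimi, A. and Recht, B. (2007). Random features for large-scale kernel machines. \emph{NIPS}.
\item St\'ephanovitch, A., Aamari, E. and Levrard, C. (2024). Wasserstein generative adversarial networks are minimax optimal distribution estimators. \emph{Ann. Statist.}, 52.
\item Tang, R. and Yang, Y. (2023). Minimax rate of distribution estimation on unknown submanifolds under adversarial losses. \emph{Ann. Statist.}, 51.
\item Tsybakov, A. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\item Wagner, T., Naamad, Y. and Mishra, N. (2023). Fast private kernel density estimation via locality sensitive quantization. \emph{ICML}.
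\end{description}
\end{document}
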